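\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

\title[Dirac isospectral deformations]{Dirac isospectral deformations of simply connected spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuous families of Riemannian metrics on closed simply connected spin manifolds along which the Dirac spectrum is constant while the local geometry changes. Such families exist in every dimension from $23$ on, and the number of parameters grows linearly with the dimension. We first factorize the Dirac operator on a class of manifolds with a torus action and show that, on each weight space, its curvature term can be rotated by Clifford multiplication. This gives a criterion for Dirac isospectrality. We then recover the deformation parameters from the local geometry. The construction also yields a Dirac isospectral deformation of real analytic metrics on $\SU(3)\times T^7$, no two of which have isometric open subsets.
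\end{abstract}

\maketitle

\section{Introduction}

This paper addresses the question whether the local geometry of a closed spin manifold can be changed continuously without moving any eigenvalue of the Dirac operator. We show that it can, even when the manifold is simply connected. For every $d\geq 1$ and every $n\geq 20d+3$ we construct (Theorem \ref{t:main}) a closed simply connected spin manifold $M$ of dimension $n$ and a smooth family of metrics $g^s$ such that
\[
\spec\big(D_{g^s}\big)=\spec\big(D_{g^0}\big)\qquad\text{for all } s\in[0,\pi/6]^d ,
\]
with signs and multiplicities. No two of these metrics are locally isometric: for $s\neq s'$, some point of $(M,g^s)$ has no neighbourhood isometric to an open subset of $(M,g^{s'})$. The metrics also share their volume form, their scalar curvature function and their Laplace spectrum. If we allow an infinite fundamental group, we obtain real analytic metrics in dimension $15$ which are nowhere locally isometric (Theorem \ref{t:analytic}).

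Our metrics $g_v$ are invariant under a torus and depend on a function $v$ with values in a Euclidean space $U$ of vertical directions. Their Dirac operators take the form (Proposition \ref{p:fact})
\[
D_v=D_V+D_H-c(\alpha)\sum_a v^a\cL_a+\Omega_v ,
\]
where $D_V$ and the $\cL_a$ differentiate along $U$, the operator $D_H$ contains the remaining directions, and $\Omega_v$ is a curvature term. Splittings of this kind go back to Bismut \cite{Bis86}; see \cite{AB98} for circle bundles and \cite{KS20} for fibrations with singular fibres, such as those given by torus actions. We need a version in which only some of the vertical directions are split off, and we derive it directly. On a weight space of the torus, the first three terms see only a two-dimensional subspace of $U$, whereas $\Omega_v$ sees all of $U$. A rotation fixing that plane acts on spinors by Clifford multiplication, and it changes nothing but $\Omega_v$. We combine these rotations with the fact that scalar multiplication by $e^{is}$ on $\C^3$ agrees, on every real plane, with an element of $\SU(3)$.

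\bigskip

For the Laplacian on functions the corresponding question was settled in the 1990s. Gordon \cite{Gor94} introduced the method of comparing two torus invariant metrics one weight at a time, using a different symmetry for each weight. This led to isospectral deformations with varying local geometry, first on manifolds with boundary \cite{GW97}, then on closed manifolds \cite{GGSWW98}, and finally, in the work of Schueth \cite{Sch99}, on closed simply connected manifolds. Later versions of the method allow fibres which are not totally geodesic \cite{GS02,Sch01}. We use Gordon's principle, and the statement on Laplace spectra in Theorem \ref{t:iso} is an instance of it. The principle does not apply to spinors as it stands. On a given weight space the Laplacian involves a single component of the curvature of the fibration, but the Dirac operator involves all of them. In the same vein, Schueth's deformations are in general not isospectral on $1$-forms \cite{Sch99}.

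Much less is known for the Dirac operator. The isospectral examples in the literature include flat tori, spherical space forms \cite{Bar96}, flat manifolds \cite{MP06} and lens spaces \cite{BL17}; see \cite[Section 6.1]{Gin09} and the introduction of \cite{BL17} for surveys. The closest earlier result is due to Ammann and B\"ar \cite{AB98}, who found continuous Dirac isospectral families of nilmanifolds. In each of these examples the isospectral manifolds are quotients of a common Riemannian covering. They therefore have the same local geometry, and they cannot be simply connected without being isometric. To our knowledge it has remained open whether a Dirac isospectral deformation can change the local geometry, and whether a non-trivial one exists on any simply connected manifold. Theorem \ref{t:main} answers both questions, and is the counterpart of Schueth's theorem for the Dirac operator.

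These questions also arise in spectral approaches to gravity, where the Dirac eigenvalues are proposed as variables describing the geometry \cite{LR97} and the action is a function of them \cite{CC97}. Along our families every such function is constant, as is the eta invariant, although the curvature changes. Our examples are of high dimension. We make no claim about dimension four, about spheres, or about the spectrum on differential forms.

\section{Dirac operators on sheared products}\label{s:iso}

Let a torus $T$ with Lie algebra $\ft$ act isometrically on a closed connected Riemannian spin manifold $Q$. The action need not be free. We identify elements of $\ft$ with the Killing fields they generate. Fix a Euclidean space $U$ with orthonormal basis $b_1,\dots,b_k$ and a smooth $T$-invariant map $z:Q\to\mathrm{Hom}(U,\ft)$. For $u\in U$, let $Z(u)$ be the vector field which agrees at each $q\in Q$ with the Killing field $z_q(u)$. We use the same notation when $u$ is a $U$-valued function, and we put $Z_a:=Z(b_a)$.

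\begin{ass}\label{a:neck}
The space $\ft$ carries an inner product and an orthogonal splitting $\ft=\ft_1\oplus\ft_2$, and the following holds.
\begin{enumerate}
\item An invariant open subset $O\subseteq Q$, called the \emph{neck}, is equivariantly isometric to $I\times L\times T$ with the metric $dt^2+h_L+h_t$. Here $I$ is an open interval or a circle, $(L,h_L)$ is a closed Riemannian manifold, possibly a point, and
\[
h_t(K,K)=|P_t^{-1}K|^2,\qquad P_t=p_1(t)\oplus p_2(t),
\]
for smooth positive functions $p_1,p_2$ on $I$.
\item On $O$ we have $z=P_t\circ j$ for a fixed linear isometric embedding $j:U\to\ft$.
\item There is a non-empty compact set $C\subseteq O$ outside of which $z$ is locally constant and $Z_1,\dots,Z_k$ are orthonormal and parallel.
\end{enumerate}
\end{ass}

In particular, $Z_1,\dots,Z_k$ are orthonormal on all of $Q$. The endomorphism $S_t:=-P_t'P_t^{-1}$ is scalar on $\ft_1$ and on $\ft_2$, so it is symmetric with respect to $h_t$.

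Next, let $G\subseteq\SO(U)$ be a compact, connected and simply connected group acting isometrically on a closed Riemannian spin manifold $N$, and let $w:N\to U$ be a smooth equivariant map. We fix $f\in C_c^\infty(I)$ and extend $\alpha:=f(t)\,dt$ by zero to a $1$-form on $Q$. Let $g_0$ be the product metric on $M:=N\times Q$. For every smooth map $v:N\to U$ we define the \emph{sheared metric}
\[
g_v(\xi,\xi):=\big|\xi+\alpha(\xi)Z(v)\big|^2_{g_0},\qquad \xi\in TM .
\]
Since $\alpha(Z_a)=0$, the bundle map $A_v(\xi):=\xi-\alpha(\xi)Z(v)$ has determinant one and is an isometry from $(TM,g_0)$ to $(TM,g_v)$. All the metrics $g_v$ thus have the same volume form. Fix a spin structure on $M$, and let $\mathbb S$ and $c$ be the spinor bundle and Clifford multiplication of $g_0$, with $c(\xi)^2=-|\xi|^2$. We use $g_0$ to let $1$-forms act as well. Transporting spinors along $A_v$, we regard the Dirac operator $D_v$ of $g_v$ as an operator on the fixed Hilbert space $L^2(M,\mathbb S)$.

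\begin{defn}\label{d:planes}
A rotation $o\in\SO(U)$ is \emph{$G$-trivial on planes} if for every subspace $W\subseteq U$ of dimension at most two there is a $\gamma\in G$ such that $o\gamma$ fixes $W$ pointwise.
\end{defn}

This condition is similar in spirit to the almost inner automorphisms of \cite{GW84}.

\begin{ex}\label{e:su3}
Let $G=\SU(3)^d$ and $U=(\C^3)^d$. For $s\in\R^d$, the rotation $o_s:=e^{is_1}\oplus\dots\oplus e^{is_d}$ is $G$-trivial on planes. Indeed, the projection of $W$ to the $l$-th summand lies in a complex plane. Let $\gamma_l$ act by $e^{-is_l}$ on this plane and by $e^{2is_l}$ on its orthogonal complement. Then $\gamma_l\in\SU(3)$, and $\gamma=(\gamma_1,\dots,\gamma_d)$ is as required.
\end{ex}

The aim of this section is the following criterion, whose ingredients are established in the subsections below.

\begin{thm}\label{t:iso}
Suppose that Assumption \ref{a:neck} holds and that $o\in\SO(U)$ is $G$-trivial on planes. Then $D_{ow}$ and $D_w$ are unitarily equivalent. Moreover, $g_{ow}$ and $g_w$ have the same scalar curvature function, and their operators $\Delta+\lambda\scal$ on functions are isospectral for every $\lambda\in\R$.
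\end{thm}
\begin{proof}
The scalar curvatures agree by Lemma \ref{l:scal}, since $|d(ow)|=|dw|$. The statements about spectra are Proposition \ref{p:dirac} and Proposition \ref{p:laplace}.
\end{proof}

\subsection{Adapted frames}\label{ss:frames}
Extend $K_a:=jb_a$ to an orthonormal basis of $\ft$ and put $V_a:=P_tK_a$, so that $V_a=Z_a$ for $a\leq k$. Let $\{E_i\}$ be the union of local orthonormal frames of $N$ and of $L$. Then $\{\partial_t,E_i,V_a\}$ is a $T$-invariant local orthonormal frame for $g_0$ on $N\times O$. The map $A_v$ fixes the $E_i$ and the $V_a$, and sends $\partial_t$ to
\[
\nu:=\partial_t-fZ(v).
\]
We call $\{\nu,E_i,V_a\}$ an \emph{adapted frame} for $g_v$. Its brackets are
\begin{equation}\label{eq:br}
[\nu,V_a]=-S_tV_a,\qquad [\nu,E_i]=fZ(E_iv),\qquad [V_a,V_b]=[V_a,E_i]=0,
\end{equation}
and the remaining brackets $[E_i,E_{i'}]$ are tangent to $N\times L$ and independent of $v$. The fields $V_a$ and $fZ(v)$ are combinations of Killing fields with $T$-invariant coefficients, so they are divergence free.

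\begin{lma}\label{l:scal}
The metric induced by $g_v$ on a level set $\{t\}\times N\times L\times T$ is the product metric. With respect to the splitting of its tangent bundle as $T(N\times L)\oplus\ft$, the shape operator $\II=\nabla\nu$ is
\begin{equation}\label{eq:shape}
\II=\begin{pmatrix}0&\Xi_v^*\\ \Xi_v&S_t\end{pmatrix},\qquad \Xi_v:=-\tfrac12 f\,Z\circ dv .
\end{equation}
Moreover, on all of $M$ we have
\[
\scal(g_v)=\scal_N+\scal_Q-\tfrac12|\alpha|^2|dv|^2 .
\]
\end{lma}
\begin{proof}
The first claim holds because $\alpha$ vanishes on the level sets. The field $\nu$ is their unit normal, and $dt(\nu)=1$. For members $E,E'$ of an adapted frame tangent to the level sets we have
\[
2\langle\II E,E'\rangle=-\langle[\nu,E],E'\rangle-\langle E,[\nu,E']\rangle ,
\]
so \eqref{eq:shape} follows from \eqref{eq:br}. Hence $\tr\II=\tr S_t$ depends only on $t$, and $|\II|^2=|S_t|^2+\frac12f^2|dv|^2$. Apply Lemma \ref{l:gauss} to $g_v$ and to $g_0$ and subtract. This proves the last formula over the neck, and elsewhere $g_v=g_0$.
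\end{proof}

\subsection{Factorization of the Dirac operator}
A finite cover of $T$ acts on $\mathbb S$. For $K\in\ft$, let $\mathfrak L_K$ be the resulting Lie derivative of spinors. In the trivialization given by a $T$-invariant frame it is the ordinary derivative along $K$, and it equals $\nabla_K$ wherever $K$ is parallel. Writing $z(b_a)=\sum_b\varphi_{ab}K_b$ with $\varphi_{ab}\in C^\infty(Q)^T$, we define
\[
\cL_a:=\sum_b\varphi_{ab}\,\mathfrak L_{K_b},\qquad D_V:=\sum_{a=1}^kc(Z_a)\cL_a,\qquad D_H:=D_0-D_V .
\]
These are differential operators on all of $M$, including the singular orbits. The components of $v$ in the basis $\{b_a\}$ are denoted by $v^a$.

\begin{prop}\label{p:fact}
The operator $D_H$ anticommutes with $c(Z_1),\dots,c(Z_k)$. For every smooth $v:N\to U$ we have
\begin{equation}\label{eq:fact}
D_v=D_V+D_H-c(\alpha)\sum_{a=1}^kv^a\cL_a+\Omega_v ,
\end{equation}
where
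\[
\Omega_v:=\frac14\sum_{a=1}^kc(\alpha)\,c(dv^a)\,c(Z_a).
\]
\end{prop}
\begin{proof}
Outside $N\times C$, the $Z_a$ are parallel Killing fields. There $D_H=\sum c(E)\nabla_E$, where $E$ runs through an orthonormal frame of the orthogonal complement of the $Z_a$. This operator anticommutes with each $c(Z_a)$. Outside the support of $\alpha$, the identity \eqref{eq:fact} is trivial. It thus remains to prove both claims on $N\times O$.

We apply Lemma \ref{l:frame} to an adapted frame for $g_v$. The alternating coefficients $H$ in that lemma can be read off from \eqref{eq:br}. As $S_t$ is symmetric,
\[
H(\nu,V_a,V_b)=-\langle S_tV_a,V_b\rangle+\langle S_tV_b,V_a\rangle=0 .
\]
The only coefficients which involve $\nu$ or one of the $V_a$ and can be non-zero are therefore
\[
H(\nu,E_i,Z_a)=f\,E_iv^a,\qquad a\leq k .
\]
Their contribution to $D_v$ is exactly $\Omega_v$. The other coefficients and the divergences of the frame fields do not depend on $v$. Since the frame is $T$-invariant, differentiation along $Z_a$ is $\cL_a$. The only other change from $D_0$ to $D_v$ is thus the replacement of $c(\partial_t)\partial_t$ by $c(\partial_t)\big(\partial_t-f\sum_av^a\cL_a\big)$. This proves \eqref{eq:fact}.

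Finally, take $v=0$. The computation shows that $c(Z_1),\dots,c(Z_k)$ occur in the local formula for $D_0$ only through $D_V$. Each term of $D_H$ is then a scalar differential operator multiplied by one or three of the other Clifford generators. Hence $D_H$ anticommutes with every $c(Z_a)$.
\end{proof}

\subsection{Intertwiners on the weight spaces}
We decompose $L^2(M,\mathbb S)=\bigoplus_\mu\mathcal H_\mu$, where $\mu$ runs through a discrete subset of $\ft^*$ and $\mathfrak L_K=i\mu(K)$ on $\mathcal H_\mu$. Each term in \eqref{eq:fact} commutes with the torus action. For $\mu\in\ft^*$, define $u_\mu:Q\to U$ by $\langle u_\mu(q),u\rangle=\mu(z_q(u))$, and let $W_\mu\subseteq U$ be the span of its values. On $\mathcal H_\mu$ we have $\cL_a=iu_\mu^a$, so that
\begin{equation}\label{eq:mode}
D_v|_{\mathcal H_\mu}=i\,c\big(Z(u_\mu)\big)+D_H-i\langle v,u_\mu\rangle\,c(\alpha)+\Omega_v .
\end{equation}

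\begin{lma}\label{l:two}
For every $\mu\in\ft^*$ we have $\dim W_\mu\leq2$.
\end{lma}
\begin{proof}
Identify $\ft^*$ with $\ft$ and write $\mu=\mu_1+\mu_2$ with $\mu_i\in\ft_i$. On the neck, $u_\mu=p_1(t)\,j^*\mu_1+p_2(t)\,j^*\mu_2$. Since $Q$ is connected, the closure of each component of $Q\setminus C$ meets $C$, so the component meets $O$. As $z$ is constant on it, $u_\mu$ takes no further values.
\end{proof}

\begin{lma}\label{l:rot}
Suppose that $r\in\SO(U)$ fixes $W_\mu$ pointwise. Then the restrictions of $D_v$ and $D_{rv}$ to $\mathcal H_\mu$ are unitarily equivalent.
\end{lma}
\begin{proof}
The map $u\mapsto c(Z(u))$ extends to a representation of the Clifford algebra of $U$ by smooth $T$-invariant endomorphisms of $\mathbb S$. Let $\tilde r$ be the image of a lift of $r$ to $\mathrm{Spin}(U)$. This is a unitary operator which preserves $\mathcal H_\mu$ and satisfies
\[
\tilde r\,c(Z(u))\,\tilde r^{-1}=c(Z(ru)).
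\]
It is an even polynomial in the $c(Z_a)$ with constant coefficients. Hence it commutes with $c(\alpha)$, with the $c(dv^a)$ and, by Proposition \ref{p:fact}, with $D_H$.

Now conjugate \eqref{eq:mode} by $\tilde r$. The first term is unchanged because $ru_\mu=u_\mu$. The second and third terms are unchanged as well, and $\langle v,u_\mu\rangle=\langle rv,u_\mu\rangle$. The last term becomes
\[
\frac14\sum_ac(\alpha)\,c(dv^a)\,c(Z(rb_a))=\Omega_{rv}.
\]
The result is \eqref{eq:mode} for $rv$.
\end{proof}

\begin{prop}\label{p:dirac}
If $o$ is $G$-trivial on planes, then $D_w$ and $D_{ow}$ are unitarily equivalent.
\end{prop}
\begin{proof}
Fix $\mu$. By Lemma \ref{l:two} there is a $\gamma\in G$ such that $r:=o\gamma$ fixes $W_\mu$ pointwise. Since $G$ is simply connected, its action on $M$ lifts to $\mathbb S$. The unitary operator given by $\gamma$ commutes with the torus action and with $D_0$, $\cL_a$, $c(Z_a)$ and $c(\alpha)$. By \eqref{eq:fact}, it conjugates $D_w$ to $D_{w\circ\gamma^{-1}}=D_{\gamma^{-1}w}$. By Lemma \ref{l:rot}, the latter is unitarily equivalent on $\mathcal H_\mu$ to $D_{r\gamma^{-1}w}=D_{ow}$.

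Both unitaries preserve smooth sections. The smooth weight vectors span a core for each $D_v$, because they span a space containing all eigenspinors. The direct sum over $\mu$ of these unitaries therefore intertwines the selfadjoint operators $D_w$ and $D_{ow}$.
\end{proof}

\begin{prop}\label{p:laplace}
If $o$ is $G$-trivial on planes, then the operators $\Delta+\lambda\scal$ of $g_w$ and $g_{ow}$ are isospectral.
\end{prop}
\begin{proof}
Let $\phi$ be a function of weight $\mu$. In an adapted frame, the only part of $|d\phi|^2_{g_v}$ which depends on $v$ is
\[
|\nu\phi|^2=\big|\partial_t\phi-if\langle v,u_\mu\rangle\phi\big|^2 .
\]
With $\gamma$ as in the previous proof we have $\langle w\circ\gamma^{-1},u_\mu\rangle=\langle ow,u_\mu\rangle$. The common scalar curvature is $G$-invariant by Lemma \ref{l:scal}. Hence $\phi\mapsto\phi\circ\gamma^{-1}$ identifies the two quadratic forms on the weight space.
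\end{proof}

\section{Variation of the local geometry}\label{s:local}

If $P_t$ is constant, then $g_{ow}$ and $g_w$ are locally isometric over the neck, by a rotation of $\ft$. We now show that a suitable $P_t$ rules this out. From here on $G=\SU(3)^d$, $U=(\C^3)^d$ and $o_s$ are as in Example \ref{e:su3}. We refer to the $2d$ subspaces $\R^3$ and $i\R^3$ in the summands of $U$ as the \emph{real blocks}.

We first choose $N$ and $w$. Let $\be_1,\be_2,\be_3$ be the standard basis of $\C^3$.

\begin{lma}\label{l:metric}
There is a left invariant metric on $\SU(3)$ with positive Ricci curvature and the following property. If $\ell:\mathfrak{su}(3)\to\C^3$ is the map $\xi\mapsto\xi\be_1$, then $\Theta_0:=\ell\ell^*$ is diagonal in the real basis $\be_1,i\be_1,\dots,\be_3,i\be_3$ and has six distinct eigenvalues.
\end{lma}
\begin{proof}
In terms of matrix units $m_{ab}$, consider the five elements
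\[
i\,\mathrm{diag}(1,-\tfrac12,-\tfrac12),\qquad m_{a1}-m_{1a},\qquad i(m_{a1}+m_{1a}),\qquad a=2,3 .
\]
For a bi-invariant metric they form an orthogonal basis of $(\ker\ell)^\perp$, and $\ell$ maps them to $i\be_1$, $\be_a$ and $i\be_a$. Change their lengths slightly so that they become distinct. The Ricci curvature remains positive, and the eigenvalues of $\Theta_0$ are zero and the inverse squares of the five lengths.
\end{proof}

Fix $\delta>0$. Let $N:=G$ carry $\delta^2$ times the product of $d$ copies of this metric, with $G$ acting by left translations. We put
\[
w(x):=\delta\,(x_1\be_1,\dots,x_d\be_1),\qquad g^s:=g_{o_sw}.
\]
By equivariance,
\begin{equation}\label{eq:theta}
\Theta(x):=dw_x\,(dw_x)^*=\bigoplus_{l=1}^dx_l\Theta_0x_l^{-1}.
\end{equation}
In particular $|dw|^2=d\cdot\tr\Theta_0$ is a positive constant which does not depend on $\delta$.

\begin{ass}\label{a:local}
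The neck contains the level $t=0$. Let $\Sigma=\{0\}\times N\times L\times T$ be the corresponding hypersurface of $M$.
\begin{enumerate}
\item $L$ is a point or has positive Ricci curvature.
\item We have $f(0)\neq0$, and the set on which $\scal(g_w)$ attains its minimum is exactly $\Sigma$.
\item The symmetric endomorphism $X:=j^*S_0j$ of $U$ is positive definite, and its eigenspaces are the $2d$ real blocks.
\end{enumerate}
\end{ass}

\begin{thm}\label{t:local}
Suppose that Assumptions \ref{a:neck} and \ref{a:local} hold, and let $s,s'\in[0,\pi/6]^d$. If a neighbourhood of a point of $\Sigma$ in $(M,g^s)$ is isometric to an open subset of $(M,g^{s'})$, then $s=s'$.
\end{thm}
\begin{proof}
Let $\Phi$ be such an isometry. We shrink its domain so that it meets $\Sigma$ in a connected set $\Sigma_0$. The proof has three steps.

\emph{Step 1: $\Phi$ acts on the vertical directions by a constant map.} The metrics $g^s$ and $g^{s'}$ have the same scalar curvature function, so $\Phi(\Sigma_0)\subseteq\Sigma$ by Assumption \ref{a:local} (2). By Lemma \ref{l:scal}, both metrics induce the product metric on $\Sigma$. The kernel of its Ricci tensor is the subbundle $\ft$, which is trivialized by parallel vector fields. Hence $d\Phi$ preserves this subbundle and its orthogonal complement, and it acts on $\ft$ by a constant $h_0$-orthogonal map $R$.

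\emph{Step 2: $R$ preserves each real block.} We identify $U$ with a subspace of $(\ft,h_0)$ through the isometric embedding $P_0j$. Then $X$ is the compression of $S_0$ to $U$. For $y\in\Sigma_0$, let $x$ and $x'$ be the $N$-components of $y$ and $\Phi(y)$. The differential of $\Phi$ intertwines the two shape operators up to a sign. By \eqref{eq:shape} it follows that $RS_0R^{-1}=\pm S_0$, and that $R$ conjugates $\Xi_{o_sw}\Xi_{o_sw}^*$ at $y$ to $\Xi_{o_{s'}w}\Xi_{o_{s'}w}^*$ at $\Phi(y)$. Since $f(0)\neq0$, the second statement reads
\begin{equation}\label{eq:conj}
R\,o_s\Theta(x)o_s^{-1}R^{-1}=o_{s'}\Theta(x')o_{s'}^{-1},
\end{equation}
where endomorphisms of $U$ are extended by zero on $U^\perp$.

The range of $\Theta(x)$ is the sum of the real hyperplanes $(x_l\be_1)^\perp\subseteq\C^3$. As $y$ varies, $x$ runs through an open subset of $N$, so these ranges span $U$. Thus \eqref{eq:conj} implies that $R(U)=U$, and consequently $RXR^{-1}=\pm X$ on $U$. The sign is positive because $X$ is positive definite. So $R$ preserves the eigenspaces of $X$.

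\emph{Step 3: comparison of determinants.} Fix $l$, and let $R_l$ be the restriction of $R$ to the $l$-th copy of $\C^3$. Put $F:=e^{-is_l'}R_le^{is_l}$. By \eqref{eq:theta} and \eqref{eq:conj}, the orthogonal map
\[
\Gamma:=(x_l')^{-1}Fx_l
\]
commutes with $\Theta_0$. By Lemma \ref{l:metric} it is a diagonal matrix of signs in the real basis. It depends continuously on $y$ and is therefore constant. We obtain
\begin{equation}\label{eq:det}
Fx_l\Gamma^{-1}=x_l'\in\SU(3)
\end{equation}
for all $x_l$ in a non-empty open subset of $\SU(3)$. For $x_l$ and $\tilde x_l$ in this subset we get $Fx_l\tilde x_l^{-1}F^{-1}\in\SU(3)$. Such quotients generate $\SU(3)$, so $F$ normalizes $\SU(3)$. It then also normalizes the commutant of $\SU(3)$ in $\mathrm{End}_\R(\C^3)$, which is $\C$. Hence $F$ is complex linear or antilinear, and $R_l$ and $\Gamma$ are of the same type as $F$. Recall that both of them preserve $\R^3$ and $i\R^3$.

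In the linear case, $R_l$ and $\Gamma$ are real orthogonal $3\times3$ matrices. Taking complex determinants in \eqref{eq:det} gives $e^{3i(s_l-s_l')}=\pm1$. In the antilinear case, $R_l=R'\kappa$ and $\Gamma=\Gamma'\kappa$, where $\kappa$ is complex conjugation and $R',\Gamma'\in\mathrm O(3)$. Then
\[
x_l'=e^{-i(s_l+s_l')}\,R'\,\overline{x_l}\,(\Gamma')^{-1},
\]
which gives $e^{3i(s_l+s_l')}=\pm1$. In either case $s_l'\equiv\pm s_l$ modulo $\pi/3$. As both numbers lie in $[0,\pi/6]$, they are equal.
\end{proof}

\section{Isospectral deformations of closed manifolds}\label{s:examples}

It remains to find closed manifolds $Q$ satisfying both assumptions. We keep the notation of Section \ref{s:local}, so that $k=6d$ and $\dim N=8d$. Our main result is the following.

\begin{thm}\label{t:main}
Let $d\geq1$ and let $B$ be a closed connected spin manifold of dimension $m\geq3$. There exist a closed connected spin manifold $M$ of dimension $20d+m$ with $\pi_1(M)\cong\pi_1(B)$, and a smooth family of metrics $g^s$, $s\in[0,\pi/6]^d$, on $M$ with the following properties.
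\begin{enumerate}
\item For every spin structure on $M$, the Dirac spectrum of $g^s$ is independent of $s$.
\item The volume form, the scalar curvature function, and the spectra of the Laplacian and the conformal Laplacian are independent of $s$. The scalar curvature is positive.
\item For $s\neq s'$, there is a point of $(M,g^s)$ none of whose neighbourhoods is isometric to an open subset of $(M,g^{s'})$.
\end{enumerate}
In particular, for $B=S^m$ we obtain simply connected examples in every dimension $n\geq20d+3$.
\end{thm}
\begin{proof}
Take $Q$ and $f$ from Proposition \ref{p:closing} below, and put $M=N\times Q$. Then $\dim M=20d+m$ and $\pi_1(M)\cong\pi_1(B)$. Theorem \ref{t:iso} and Example \ref{e:su3} give (1) and the first part of (2), and Theorem \ref{t:local} gives (3). In the formula of Lemma \ref{l:scal}, the term $\scal_N$ is a positive multiple of $\delta^{-2}$ and the other terms do not depend on $\delta$. The scalar curvature is therefore positive for small $\delta$.
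\end{proof}

\subsection{Closing up the neck}
To remove the fundamental group of the torus we collapse circles in $T$. The fields $Z_a$ must stay parallel, so only circles orthogonal to them may be collapsed. However, the orthogonal complement of the $Z_a$ in $\ft$ moves along the neck, and we arrange that its positions at the two ends span $\ft$.

\begin{prop}\label{p:closing}
For $B$ as in Theorem \ref{t:main}, there is a closed connected Riemannian spin manifold $Q$ of dimension $12d+m$ with $\pi_1(Q)\cong\pi_1(B)$, together with a torus action, a map $z$ and a function $f$, such that Assumptions \ref{a:neck} and \ref{a:local} hold for every $\delta>0$.
\end{prop}
\begin{proof}
\emph{The torus.} Let $\ft_1=\ft_2=U$. Choose a symmetric endomorphism $\beta$ of $U$ which acts on the real blocks by $2d$ distinct scalars in $(0,\pi/4)$. We take $\{b_a\}$ to be a basis of eigenvectors, with eigenvalues $\beta_a$. The maps
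\[
j(u):=\big((\cos\beta)u,(\sin\beta)u\big),\qquad j^\perp(u):=\big(-(\sin\beta)u,(\cos\beta)u\big)
\]
are isometric embeddings of $U$ into $\ft=U\oplus U$ with orthogonal images. For $\tau\in\R$ put $P(\tau):=e^{-\tau}\oplus e^{\tau}$ and $h(\tau):=|P(\tau)^{-1}\cdot\,|^2$. We define
\[
Y_a^\pm:=P(\pm1)\,j^\perp(b_a),\qquad a=1,\dots,k .
\]
Then $Y_a^\pm$ is a unit vector for $h(\pm1)$ and is $h(\pm1)$-orthogonal to $P(\pm1)j(U)$. The vectors $Y_a^+$ and $Y_a^-$ lie in the plane spanned by $(b_a,0)$ and $(0,b_a)$, where their determinant is $(e^2-e^{-2})\sin\beta_a\cos\beta_a\neq0$. Hence the $2k$ vectors $Y_a^\pm$ form a basis of $\ft$. We let $T$ be the quotient of $\ft$ by the lattice generated by the $2\pi Y_a^\pm$.

\emph{The regular part.} Inside a coordinate ball of $B$, choose a spherical shell $[-2,2]\times S^{m-1}$, with coordinate $t$ on the first factor. Its complement has two components $B^\pm$, adjacent to $t=\pm2$. Remove $k$ disjoint open balls from each of them. This gives a compact manifold $B_0$ with boundary spheres $\partial_a^\pm\subseteq B^\pm$. Choose a metric on $B_0$ which is the product of an interval with the round sphere, both on the shell and on disjoint collars $[0,2]\times\partial_a^\pm$ away from the shell. We write $\rho$ for the first coordinate on the collars, with $\rho=0$ on the boundary.

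Let $\tau:B_0\to[-1,1]$ be a smooth function which depends only on $t$ on the shell, equals $t$ for $|t|\leq\frac12$, and equals $\pm1$ for $\pm t\geq1$ and on $B^\pm\cap B_0$. We give $B_0\times T$ the sum of the metric of $B_0$ and $h(\tau)$, and we put $z:=P(\tau)j$.

\emph{The singular orbits.} Choose a smooth function $\chi$ on $[0,2]$ which is positive for $\rho>0$, equals $\rho$ near $0$, and equals $1$ for $\rho\geq1$. Over the collar of $\partial_a^\pm$, write $h(\pm1)=\eta^2+h^\perp$, where $\eta$ is the $1$-form dual to $Y_a^\pm$. Replace this fibre metric by $\chi(\rho)^2\eta^2+h^\perp$, and collapse the orbits of the circle generated by $Y_a^\pm$ at $\rho=0$. Doing this for all $a$ and both signs yields a closed manifold $Q$ with a smooth $T$-action. The lattice basis identifies the part of $Q$ over each collar with $D^2\times S^{m-1}\times T^{2k-1}$.

Let $\vartheta$ be the angle on $D^2$. Then $\eta=d\vartheta+\eta'$, where $\eta'$ is a constant $1$-form on $T^{2k-1}$, and $h^\perp$ is a flat metric on $T^{2k-1}$. Locally $\eta'=d\sigma$ for a function $\sigma$ on $T^{2k-1}$. In terms of the angle $\tilde\vartheta=\vartheta+\sigma$, the metric is the product of the smooth disc $d\rho^2+\chi(\rho)^2d\tilde\vartheta^2$, the round sphere and a flat factor. The metric on $Q$ is therefore smooth. Moreover, the Killing fields in $\ker\eta$ are the translations of the flat factor, so they are parallel, and their inner products are unchanged. This applies to $Z_1,\dots,Z_k$. Assumption \ref{a:neck} now holds with $L=S^{m-1}$, $O=\{|t|<2\}$, $C=\{|t|\leq1\}$ and $P_t=P(\tau(t))$.

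\emph{Topology.} Since $m\geq3$, we have $\pi_1(B_0\times T)=\pi_1(B)\times\pi_1(T)$. By van Kampen's theorem, each collapse kills precisely the corresponding generator of $\pi_1(T)$. Hence $\pi_1(Q)\cong\pi_1(B)$. Give $T$ the product of the bounding spin structures on its $2k$ coordinate circles. The product spin structure on $B_0\times T$ then extends over each $D^2\times S^{m-1}\times T^{2k-1}$, so $Q$ is spin.

\emph{Assumption \ref{a:local}.} Condition (1) is clear. We have $S_0=1\oplus(-1)$, so $X=\cos2\beta$ and condition (3) holds. By Lemma \ref{l:gauss}, $\scal_Q$ is constant on $\{|t|\leq\frac12\}$. Choose $f_0\in C_c^\infty\big((-\frac12,\frac12)\big)$ with $0\leq f_0\leq1$ and with $f_0(t)=1$ only for $t=0$, and put $f:=\Lambda f_0$. By Lemma \ref{l:scal}, condition (2) holds as soon as $\frac12\Lambda^2|dw|^2>\max\scal_Q-\min\scal_Q$. This inequality does not involve $\delta$.
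\end{proof}

\subsection{A real analytic deformation}
The metrics in Theorem \ref{t:main} agree away from the neck. If we close up the neck by taking $I$ to be a circle, the geometry can be made to change everywhere.

\begin{thm}\label{t:analytic}
There is a smooth family of real analytic metrics $g^s$, $s\in[0,\pi/6]$, on $\SU(3)\times T^7$ whose Laplace spectrum, and whose Dirac spectrum for each spin structure, are independent of $s$. For $s\neq s'$, no non-empty open subset of $(\SU(3)\times T^7,g^s)$ is isometric to an open subset of $(\SU(3)\times T^7,g^{s'})$.
\end{thm}
\begin{proof}
Let $d=1$, $\ft=U=\C^3$, $\ft_1=\R^3$, $\ft_2=i\R^3$ and $j=\mathrm{id}$. Let $T$ be the quotient of $\ft$ by any lattice. We take $Q=O=C=(\R/2\pi\mathbb Z)\times T$, with $L$ a point and
\[
p_1(t)=e^{-\sin t},\qquad p_2(t)=e^{-2\sin t}.
\]
Then Assumption \ref{a:neck} holds and $X=1\oplus2$. The function $\scal_Q$ is an analytic function of $t$. For a sufficiently large constant $\Lambda$, the equation
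\[
\tfrac12f(t)^2|dw|^2=\Lambda+\scal_Q(t)+\cos t
\]
defines a positive analytic function $f$. Lemma \ref{l:scal} gives $\scal(g_w)=\scal_N-\Lambda-\cos t$, so Assumption \ref{a:local} holds as well. The metrics $g^s$ are analytic, and they are isospectral by Theorem \ref{t:iso}.

Suppose that $g^s$ and $g^{s'}$ have isometric non-empty open subsets. An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Chapter VI, Corollary 6.4]{KN63}. The two universal covers are therefore isometric. In particular, a neighbourhood of a point of $\Sigma$ for $g^s$ is isometric to an open subset for $g^{s'}$, and Theorem \ref{t:local} gives $s=s'$.
\end{proof}

\appendix

\section{Two local formulae}

For reference we record two standard identities in the conventions used above.

\begin{lma}\label{l:frame}
Let $F_1,\dots,F_n$ be a local orthonormal frame on a Riemannian spin manifold, and put $c_i=c(F_i)$. In the associated trivialization of the spinor bundle,
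\[
D=\sum_ic_i\big(F_i+\tfrac12\dv F_i\big)+\frac14\sum_{i<j<l}H(F_i,F_j,F_l)\,c_ic_jc_l ,
\]
where
\[
H(F_i,F_j,F_l):=\langle[F_i,F_j],F_l\rangle+\langle[F_j,F_l],F_i\rangle+\langle[F_l,F_i],F_j\rangle .
\]
\end{lma}
\begin{proof}
Put $\omega_{ijl}=\langle\nabla_{F_i}F_j,F_l\rangle$. The local formula for the spin connection \cite[Chapter II, Theorem 4.14]{LM89} gives
\[
D=\sum_ic_iF_i+\frac14\sum_{i,j,l}\omega_{ijl}\,c_ic_jc_l .
\]
Since $\omega_{ijl}=-\omega_{ilj}$, the terms with a repeated index add up to $\frac12\sum_j(\dv F_j)c_j$. The other terms add up to $\frac12\sum_{i<j<l}(\omega_{ijl}+\omega_{jli}+\omega_{lij})c_ic_jc_l$. Finally, $\langle[F_i,F_j],F_l\rangle=\omega_{ijl}+\omega_{jli}$, so the cyclic sum of the $\omega_{ijl}$ equals $\frac12H(F_i,F_j,F_l)$.
\end{proof}

\begin{lma}\label{l:gauss}
Let $t$ be a function whose gradient $\nu$ has length one. Let $\II=\nabla\nu$ be the shape operator of its level sets, and let $\scal_t$ be their intrinsic scalar curvature. Then
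\[
\scal=\scal_t-|\II|^2-(\tr\II)^2-2\nu(\tr\II).
\]
\end{lma}
\begin{proof}
Combine the traced Gauss equation
\[
\scal=\scal_t+2\Ric(\nu,\nu)-(\tr\II)^2+|\II|^2
\]
with the traced Riccati equation $\Ric(\nu,\nu)=-\nu(\tr\II)-|\II|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB98} B.~Ammann and C.~B\"ar. The Dirac operator on nilmanifolds and collapsing circle bundles. \emph{Ann. Global Anal. Geom.} 16 (1998), 221--253.

\bibitem{Bar96} C.~B\"ar. The Dirac operator on space forms of positive curvature. \emph{J. Math. Soc. Japan} 48 (1996), 69--83.

\bibitem{Bis86} J.-M.~Bismut. The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs. \emph{Invent. Math.} 83 (1986), 91--151.

\bibitem{BL17} S.~Boldt and E.~A.~Lauret. An explicit formula for the Dirac multiplicities on lens spaces. \emph{J. Geom. Anal.} 27 (2017), 689--725.

\bibitem{CC97} A.~H.~Chamseddine and A.~Connes. The spectral action principle. \emph{Comm. Math. Phys.} 186 (1997), 731--750.

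\bibitem{Gin09} N.~Ginoux. \emph{The Dirac spectrum}. Lecture Notes in Mathematics 1976, Springer, 2009.

\bibitem{Gor94} C.~S.~Gordon. Isospectral closed Riemannian manifolds which are not locally isometric, II. In \emph{Geometry of the spectrum}, Contemp. Math. 173 (1994), 121--131.

\bibitem{GGSWW98} C.~S.~Gordon, R.~Gornet, D.~Schueth, D.~L.~Webb and E.~N.~Wilson. Isospectral deformations of closed Riemannian manifolds with different scalar curvature. \emph{Ann. Inst. Fourier} 48 (1998), 593--607.

\bibitem{GS02} C.~S.~Gordon and Z.~I.~Szab\'o. Isospectral deformations of negatively curved Riemannian manifolds with boundary which are not locally isometric. \emph{Duke Math. J.} 113 (2002), 355--383.

\bibitem{GW84} C.~S.~Gordon and E.~N.~Wilson. Isospectral deformations of compact solvmanifolds. \emph{J. Differential Geom.} 19 (1984), 241--256.

\bibitem{GW97} C.~S.~Gordon and E.~N.~Wilson. Continuous families of isospectral Riemannian metrics which are not locally isometric. \emph{J. Differential Geom.} 47 (1997), 504--529.

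\bibitem{KS20} J.~Kaad and W.~D.~van Suijlekom. Factorization of Dirac operators on almost-regular fibrations of spin$^c$ manifolds. \emph{Doc. Math.} 25 (2020), 2049--2084.

\bibitem{KN63} S.~Kobayashi and K.~Nomizu. \emph{Foundations of differential geometry, Vol.~I}. Interscience, 1963.

\bibitem{LR97} G.~Landi and C.~Rovelli. General relativity in terms of Dirac eigenvalues. \emph{Phys. Rev. Lett.} 78 (1997), 3051--3054.

\bibitem{LM89} H.~B.~Lawson and M.-L.~Michelsohn. \emph{Spin geometry}. Princeton University Press, 1989.

\bibitem{MP06} R.~J.~Miatello and R.~A.~Podest\'a. The spectrum of twisted Dirac operators on compact flat manifolds. \emph{Trans. Amer. Math. Soc.} 358 (2006), 4569--4603.

\bibitem{Sch99} D.~Schueth. Continuous families of isospectral metrics on simply connected manifolds. \emph{Ann. of Math.} 149 (1999), 287--308.

\bibitem{Sch01} D.~Schueth. Isospectral metrics on five-dimensional spheres. \emph{J. Differential Geom.} 58 (2001), 87--111.

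\end{thebibliography}

\end{document}
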